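\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{restated}[2]{\renewcommand{\repname}{#1~\ref{#2}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{pnum}{\begin{enumerate}[label=(\roman*)]}{\end{enumerate}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\Rexf}{\mathsf{Rex}^{\mathsf{f}}}
\newcommand{\Lexf}{\mathsf{Lex}^{\mathsf{f}}}
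\newcommand{\vect}{\mathsf{vect}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ot}{\otimes}

\title{Rigidity of Consistent Systems of\\ Handlebody Group Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
M\"uller and Woike classified ansular functors, i.e.\ consistent systems of handlebody group representations, by ribbon Grothendieck-Verdier categories. We sharpen this classification with no assumption on the unit $I$ or the dualizing object $K$. An indecomposable ansular functor is of exactly one of two types: either it comes from a finite tensor category and $K$ is invertible, or the inclusion of every simple subobject of $K$ has tensor square zero. Behind this is the theorem that an abelian braided Grothendieck-Verdier category of moderate growth is rigid if and only if it has no non-zero tensor-nilpotent morphisms. This extends rigidity results of Etingof-Penneys and McRae, in which $K\cong I$ is simple. We then prove that an ansular functor of the first type extends to a modular functor if and only if its braiding is non-degenerate. In particular, modular functors with simple unit and non-zero value on the sphere correspond to not necessarily semisimple modular categories.
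\end{abstract}

\tableofcontents

\section{Introduction and summary}

In this article, we determine exactly which consistent systems of handlebody group representations come from finite tensor categories, and which of these extend to the mapping class groups of surfaces. Following M\"uller and Woike \cite{mw}, we call such a system an \emph{ansular functor}. It consists of a finite category $\A$ of labels over an algebraically closed field $k$ and, for each handlebody $H$ with $n$ marked disks in its boundary, of finite-dimensional representations $\hA(H;X_1,\dots,X_n)$ of the mapping class group of $H$. These depend functorially on the labels $X_i\in\A$ and are compatible with cutting along disks.

The linear version of the main theorem of \cite{mw} identifies ansular functors with \emph{ribbon Grothendieck-Verdier categories} \cite{bd}. These are balanced braided categories with a weak duality whose pairings take values in a \emph{dualizing object} $K$. The class is much larger than that of finite tensor categories: the unit $I$ need not be simple, $K$ need not be invertible, and objects need not have duals. We will see that a single test in genus zero decides all three questions.

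We use the right exact conventions, so that the ball with one marked disk labeled by $X$ is sent to $\Hom(X,K)^*$. Let us call an ansular functor \emph{reduced} if $j\ot j\neq0$ for the inclusion $j:S\to K$ of every simple subobject, and \emph{nil} if $j\ot j=0$ for every such $j$. Topologically, one inserts $j$ at two of the three marked disks of a ball and asks whether the induced map vanishes. By a \emph{ribbon triple} $(\A,\theta,K)$ we mean a finite braided tensor category $\A$ in the sense of \cite{egno}, hence rigid with simple unit, together with a balancing $\theta$ and an invertible object $K$ such that $\theta_{K\ot X^\vee}=\id_K\ot\theta_X^\vee$ for all $X$. For $K=I$, this is a finite ribbon category.

\begin{restated}{Theorem}{thmmain}[Refined classification of ansular functors]
The category of any $\Rexf$-valued ansular functor decomposes uniquely as
\[ \A=\A_1\oplus\dots\oplus\A_r\oplus\A_{\mathrm{nil}}\ ,\qquad r\ge0\ , \]
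where $\A_1,\dots,\A_r$ are given by ribbon triples and $\A_{\mathrm{nil}}$ is nil. In particular, $\A$ is rigid if and only if it is reduced, and genus zero restriction is an equivalence from indecomposable ansular functors that are not nil to ribbon triples.
\end{restated}

Thus, for an indecomposable ansular functor, the non-vanishing of one morphism $j\ot j$ forces the unit to be simple, $K$ to be invertible and every object to have a dual. If the unit is known to be simple, the test reads $K\ot K\ne0$.

The algebraic statement behind this needs neither finiteness nor a balancing. A linear monoidal category has \emph{moderate growth} \cite{ep} if for every object $Y$ there is an $n$ with $\dim\End(Y^{\ot n})<n!$.

\begin{restated}{Theorem}{thmrigid}[Rigidity criterion]
For an abelian braided Grothendieck-Verdier category of moderate growth, the following are equivalent:
\begin{pnum}
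\item The category is rigid.
\item If a morphism $f$ satisfies $f^{\ot n}=0$ for some $n\ge1$, then $f=0$.
\item Every non-zero morphism $f$ with target $K$ satisfies $f\ot f\neq0$.
\end{pnum}
\end{restated}

\subparagraph{The extension to surfaces.}
Brochier and Woike \cite{bw} show that an ansular functor extends to a modular functor precisely if it is \emph{connected}, a condition on factorization homology, and that cofactorizability suffices for this. Away from the nil case, we turn connectedness into a familiar algebraic condition.

\begin{restated}{Theorem}{thmmodular}
An indecomposable $\Rexf$-valued ansular functor that is not nil extends to a modular functor if and only if its braiding is non-degenerate.
\end{restated}

\begin{restated}{Corollary}{cormodular}
Genus zero restriction is a bijection from equivalence classes of $\Rexf$-valued modular functors with simple unit and non-zero value on the sphere to ribbon equivalence classes of not necessarily semisimple modular categories.
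\end{restated}

The semisimple form of this statement was a question of Bakalov and Kirillov \cite[Remark~5.3.7]{baki}, answered in \cite[Corollary~1.4]{ep}.

\subparagraph{The limits of the main result.}
One might hope that a simple unit alone excludes the nil case, at least for modular functors. This is false. Every ribbon Grothendieck-Verdier category can be recovered from a nil one with simple unit (Proposition~\ref{propplus}), so classifying the nil summands is as hard as classifying all ansular functors. Moreover, there is a semisimple nil modular functor with simple unit (Proposition~\ref{propnilmodular}). We do not classify nil modular functors. Our results concern the linear version of the theorem of \cite{mw}, which we use as an input; we add nothing for general target bicategories.

\subparagraph{Earlier work and the strategy for the proof.}
A Grothendieck-Verdier category with $K=I$ is called an \emph{r-category}. Etingof and Penneys \cite{ep} proved that non-negligible objects of moderate growth in braided categories are rigid, and deduced the rigidity of semisimple braided r-categories of moderate growth with simple unit. McRae \cite[Theorem~1.1 and Corollary~1.2]{mcrae} has recently removed semisimplicity. He proves rigidity for abelian pivotal braided r-categories with simple unit under a moderate growth condition, which can be imposed object by object. The case of Theorem~\ref{thmrigid} in which $K\cong I$ is simple and a pivotal structure exists is therefore his. Our theorem drops these three hypotheses and gives a condition that is also necessary. Dualizing objects other than $I$ do occur for rigid categories, for instance for Drinfeld centers of non-spherical pivotal categories \cite{mwcenter}.

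Woike \cite[Theorem~5.11]{reflection} obtains the bijection of Corollary~\ref{cormodular} for modular functors that are assumed to be rigid, to have the rigid duality as their Grothendieck-Verdier duality, and to admit a reflection equivariant structure. McRae's theorem can be used to remove the rigidity assumption there. Theorem~\ref{thmmodular} also dispenses with reflection equivariance and with $K\cong I$.

Our starting point is the idea of Etingof and Penneys, also used by McRae, that a vanishing zigzag makes $n!$ braids linearly independent. We apply it to a loop that is an arbitrary morphism and obtain a nilpotence statement (Lemma~\ref{lemnil}). In the absence of nilpotent morphisms, this shows first that $K$ is invertible and then that duals exist. A splitting argument in Section~\ref{secclass} reduces the test to simple subobjects of $K$. For Theorem~\ref{thmmodular}, we move a transparent object around a torus and compare the two solid tori that fill it.

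\section{Ansular functors and perfect pairings}\label{secprelim}

All categories are $k$-linear and all monoidal products are bilinear. We suppress associators and unitors, write $X$ for $\id_X$ in tensor products of morphisms, and denote braidings by $c$.

A \emph{Grothendieck-Verdier category} is a monoidal category $\C$ with an object $K$ and an anti-equivalence $D$ of $\C$ such that $\Hom(U\ot V,K)\cong\Hom(U,DV)$ naturally in $U$ and $V$. In particular, $K\cong DI$. A \emph{pairing} $p:U\ot V\to K$ is \emph{perfect} if the corresponding morphism $\hat p:U\to DV$ is invertible. Each object is the first entry of some perfect pairing, and also the second entry of one. Any pairing gives maps
\begin{equation}\label{eqperfect}
\begin{aligned}
\Hom(W,U)&\longrightarrow\Hom(W\ot V,K)\ ,&\quad h&\longmapsto p\,(h\ot V)\ ,\\
\Hom(W,V)&\longrightarrow\Hom(U\ot W,K)\ ,&\quad h&\longmapsto p\,(U\ot h)\ .
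\end{aligned}
\end{equation}

\begin{lemma}\label{lempairing}
Let $\C$ be an abelian braided Grothendieck-Verdier category.
\begin{pnum}
\item A pairing is perfect if and only if the first map in \eqref{eqperfect} is bijective for all $W$, if and only if the second one is, and if and only if both are injective for all $W$.
\item If $p:U\ot V\to K$ is perfect, then so is $p\,c_{V,U}$.
\item The assignments $g\mapsto K\ot g$ and $g\mapsto g\ot K$ are bijections from $\Hom(W,I)$ to $\Hom(K\ot W,K)$ and $\Hom(W\ot K,K)$, respectively.
\item The monoidal product is right exact in each variable.
\end{pnum}
\end{lemma}

\begin{proof}
The maps \eqref{eqperfect} are identified with $h\mapsto\hat p\,h$ and $h\mapsto(Dh)\,\hat p$. Since $D$ is an anti-equivalence, bijectivity of either one for all $W$ means that $\hat p$ is invertible. Their injectivity means that $\hat p$ is a monomorphism and an epimorphism, respectively. This proves (i). Composing with the braiding exchanges the two maps, which gives (ii). The identity $K\ot I\to K$ is perfect by the first criterion, so (iii) follows from the second criterion and the braiding. For (iv), the isomorphisms $\Hom(U\ot X,DZ)\cong\Hom(U\ot X\ot Z,K)\cong\Hom(U,D(X\ot Z))$ show that $-\ot X$ is a left adjoint.
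\end{proof}

A \emph{ribbon} Grothendieck-Verdier category is a braided one with a balancing $\theta$ such that $\theta_{DX}=D\theta_X$. Here a balancing is a natural automorphism of the identity with $\theta_I=\id$ and $\theta_{X\ot Y}=c_{Y,X}c_{X,Y}(\theta_X\ot\theta_Y)$. The ribbon condition gives $\theta_K=\id$ and
\begin{equation}\label{eqribbon}
p\,(\theta_U\ot V)=p\,(U\ot\theta_V)\qquad\text{for every pairing } p:U\ot V\to K\ .
\end{equation}

Let $\Rexf$ be the symmetric monoidal bicategory of finite categories and right exact functors, with the Deligne product $\boxtimes$ and unit $\vect$. An \emph{ansular functor} is a modular algebra in $\Rexf$ over the modular operad of handlebodies. Results for the left exact version $\Lexf$ follow by passing to opposite categories.

\begin{theorem}[{\cite[Theorem~5.9]{mw}}]\label{thmmw}
Genus zero restriction is an equivalence from $\Rexf$-valued ansular functors to ribbon Grothendieck-Verdier categories in $\Rexf$.
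\end{theorem}

We write $\hA$ for the ansular functor of $\A$, put $\varepsilon=\Hom(-,K)^*$, and use the following description from \cite{cyclic,mw}.
\begin{enumerate}[label=(A\arabic*)]
\item A ball with marked disks labeled by $X_1,\dots,X_n$ is sent to $\varepsilon(X_1\ot\dots\ot X_n)$. The twist along a disk parallel to the $i$-th marked disk acts by $\theta_{X_i}$.
\item The functor $\kappa(X,Y)=\varepsilon(X\ot Y)$ exhibits $\A$ as self-dual in $\Rexf$, with a coevaluation object $\Delta\in\A\boxtimes\A$. If $H_d$ is obtained by cutting $H$ along a cooriented disk $d$, then $\hA(H;\dots)\cong\hA(H_d;\dots,\Delta)$, with $\Delta$ inserted at the two new marked disks. This \emph{excision} isomorphism is natural in the labels and for diffeomorphisms of $H_d$, and it is compatible with iterated cutting.
\end{enumerate}

The algebra $\End(I)$ is commutative and finite-dimensional. Its primitive idempotents act on all objects through the monoidal product and split $\A$ canonically into a finite direct sum of categories. Products of objects from different summands vanish. Each summand is a ribbon Grothendieck-Verdier category whose unit and dualizing object are the components of $I$ and $K$.

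\begin{definition}\label{defreduced}
We call $\A$, or its ansular functor, \emph{indecomposable} if $I$ is an indecomposable object. We call it \emph{reduced} if $j\ot j\ne0$ for the inclusion $j:S\to K$ of every simple subobject, and \emph{nil} if $j\ot j=0$ for every such inclusion.
\end{definition}

By (A1), $j\ot j\neq0$ holds if and only if, for some $Y$, the morphism $j$ induces a non-zero map from the value of the ball with labels $S,S,Y$ to its value with labels $K,K,Y$. Each of the properties `reduced' and `nil' holds for a direct sum exactly if it holds for all summands.

\section{Nilpotent morphisms and rigidity}\label{secrigid}

This section is purely algebraic and uses no finiteness beyond moderate growth. A morphism $f$ is called \emph{nilpotent} if $f^{\ot n}=0$ for some $n\ge1$. The braids in the next proof, and the way they are separated, are adapted from \cite[Section~2]{ep}.

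\begin{lemma}\label{lemnil}
Let $a:R\to X\ot Y$ and $p:X\ot Y\to Z$ be morphisms in a linear braided monoidal category such that the zigzag
\[ z=\bigl(p\,c_{X,Y}^{-1}\ot Y\bigr)(Y\ot a)\ :\ Y\ot R\longrightarrow Z\ot Y \]
is zero. If $\dim\End(Y^{\ot n})<n!$, then $(pa)^{\ot n}=0$.
\end{lemma}

\begin{proof}
Put $f=pa$. For $x:Y\ot U\to Y\ot W$, define
\[ \tr(x)=(p\ot W)(X\ot x)(a\ot U)\ :\ R\ot U\longrightarrow Z\ot W\ . \]
This is linear in $x$, and whenever the expressions make sense,
\begin{gather*}
\tr(Y\ot g)=f\ot g\ ,\qquad \tr(x\ot V)=\tr(x)\ot V\ ,\\
\tr\bigl((Y\ot g)\,x\,(Y\ot g')\bigr)=(Z\ot g)\tr(x)(R\ot g')\ .
\end{gather*}
The hexagon axiom gives $X\ot c_{Y,Y}=(c_{X,Y}^{-1}\ot Y)\,c_{X\ot Y,Y}$, and therefore
\[ \tr(c_{Y,Y})=z\,c_{R,Y}=0\ . \]
Finally, if $h\ot x=0$ for some morphism $h$, then $h\ot X\ot x=0$ by the braiding, and hence $h\ot\tr(x)=0$.

Let $\sigma_1,\dots,\sigma_{m-1}\in\End(Y^{\ot m})$ be the braid generators and put $w_i=\sigma_1\cdots\sigma_{i-1}$ for $1\le i\le m$. The braid relations give $w_i\sigma_l=\sigma_{l+1}w_i$ for $l\le i-2$. For $i>j$, we obtain
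\[ w_iw_j^{-1}=(\sigma_j^{-1}\cdots\sigma_2^{-1})\,\sigma_1\,(\sigma_2\cdots\sigma_{i-1})\ . \]
The two possibly empty products in brackets are of the form $Y\ot g$. The rules for $\tr$ now show
\begin{equation}\label{eqtrzero}
\tr\bigl((Y\ot g)\,w_iw_j^{-1}\bigr)=0\qquad\text{for } i>j \text{ and } g\in\End(Y^{\ot(m-1)})\ .
\end{equation}

Define an indexed family $B_m$ of $m!$ endomorphisms of $Y^{\ot m}$ recursively: $B_0$ consists of $\id_I$, and $B_m$ consists of the $(Y\ot b)w_i$ with $b\in B_{m-1}$ and $1\le i\le m$. We claim:
\begin{quote}
If $x$ is a linear combination of $B_m$ whose coefficients are not all zero, and $h$ is a morphism with $h\ot x=0$, then $h\ot f^{\ot m}=0$.
\end{quote}
This is clear for $m=0$. For $m\ge1$, write $x=\sum_i(Y\ot x_i)w_i$ with linear combinations $x_i$ of $B_{m-1}$. Let $j$ be the smallest index for which the coefficients of $x_j$ are not all zero. Then $\tr(xw_j^{-1})=f\ot x_j$ by \eqref{eqtrzero}. From $h\ot(xw_j^{-1})=0$ we get $h\ot f\ot x_j=0$, and the induction hypothesis for $h\ot f$ proves the claim.

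If $\dim\End(Y^{\ot n})<n!$, the family $B_n$ is linearly dependent, and the claim applies with $h=\id_I$.
\end{proof}

In the next two statements, $\C$ is an abelian braided Grothendieck-Verdier category of moderate growth without non-zero nilpotent morphisms.

\begin{lemma}\label{lemdetect}
Let $p:U\ot V\to K$ be perfect and let $a:R\to V\ot Y$ be any morphism. If $(p\ot Y)(U\ot a)=0$, then $a=0$.
\end{lemma}

\begin{proof}
Choose a perfect pairing $r:(V\ot Y)\ot W\to K$. Since $q=p\,c_{V,U}$ is perfect, we have $r=q\,(V\ot h)$ for some $h:Y\ot W\to U$. Put $a'=(V\ot h)(a\ot W):R\ot W\to V\ot U$. Then
\[ \bigl(q\,c_{V,U}^{-1}\ot U\bigr)(U\ot a')=(K\ot h)\Bigl(\bigl((p\ot Y)(U\ot a)\bigr)\ot W\Bigr)=0\ . \]
By Lemma~\ref{lemnil} and the moderate growth of $U$, the morphism $qa'=r\,(a\ot W)$ is nilpotent. It therefore vanishes, and $a=0$ because $r$ is perfect.
\end{proof}

\begin{proposition}\label{propinvertible}
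The dualizing object $K$ is invertible.
\end{proposition}

\begin{proof}
We first show that $K\ot-$ is faithful. Let $g:M\to N$ satisfy $K\ot g=0$, choose a perfect pairing $r:N\ot W\to K$, and put $f=r\,(g\ot W)$. Then $K\ot f=0$. Since $f\ot f$ factors through $K\ot f$, we get $f\ot f=0$. Hence $f=0$, and so $g=0$.

Now choose a perfect pairing $p:(K\ot K)\ot L\to K$. By Lemma~\ref{lempairing}~(iii), there are morphisms $e:K\ot L\to I$ and $e':L\ot K\to I$ with
\[ p=K\ot e\ ,\qquad e\ot K=K\ot e'\ . \]
We prove that $e'$ is an isomorphism.

For any $a:R\to L\ot K$, we have $(p\ot K)(K\ot K\ot a)=K\ot K\ot(e'a)$. By Lemma~\ref{lemdetect}, $e'a=0$ implies $a=0$. Thus $e'$ is a monomorphism.

Next we show that $p$ is an epimorphism. Let $\rho:K\to Q$ satisfy $\rho p=0$ and let $r:Q\ot W\to K$ be perfect. Write $r\,(\rho\ot W)=K\ot g$ with $g:W\to I$. Then
\[ p\,(K\ot K\ot L\ot g)=(K\ot g)(p\ot W)=r\,(\rho p\ot W)=0\ . \]
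Braiding $W$ past $L$ gives $p\,(K\ot K\ot g\ot L)=0$, so $K\ot K\ot g=0$ because $p$ is perfect. Faithfulness yields $g=0$, and hence $\rho=0$.

Since $p=K\ot e$ is an epimorphism, so is $e\ot K=K\ot e'$. By right exactness, $K\ot\operatorname{coker}e'=0$, and by faithfulness $\operatorname{coker}e'=0$. Therefore $K\ot L\cong L\ot K\cong I$.
\end{proof}

\begin{theorem}[Rigidity criterion]\label{thmrigid}
For an abelian braided Grothendieck-Verdier category of moderate growth, the following are equivalent:
\begin{pnum}
\item The category is rigid.
\item If a morphism $f$ satisfies $f^{\ot n}=0$ for some $n\ge1$, then $f=0$.
\item Every non-zero morphism $f$ with target $K$ satisfies $f\ot f\neq0$.
\end{pnum}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iii): The monoidal product is exact, so the image of $f\ot f$ is $M\ot M$, where $M$ is the image of $f$. The object $M$ is a retract of $M\ot M^\vee\ot M\cong M\ot M\ot M^\vee$. Hence $M\ot M=0$ implies $M=0$.

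(iii)$\Rightarrow$(ii): The last non-zero tensor power $g:M\to N$ of a non-zero nilpotent morphism satisfies $g\ot g=0$. For a perfect pairing $r:N\ot W\to K$, the morphism $f=r\,(g\ot W)$ is non-zero. But $f\ot f$ factors through $g\ot W\ot g\ot W$, which vanishes by the braiding. This contradicts (iii).

(ii)$\Rightarrow$(i): By Proposition~\ref{propinvertible}, $K$ is invertible. Hence $\Hom(U\ot V,I)\cong\Hom(U,D(V\ot K))$, and $V\mapsto D(V\ot K)$ is an anti-equivalence. So $I$ is also a dualizing object. Condition (ii) does not involve $K$, and we may assume $K=I$.

Given $V$, choose a perfect pairing $p:U\ot V\to I$, put $q=p\,c_{V,U}$, and consider
\[ Q=q\,(V\ot p\ot U)\ :\ (V\ot U)\ot(V\ot U)\longrightarrow I\ . \]
Let $a:R\to V\ot U$. If $Q\,(V\ot U\ot a)=0$, then $(p\ot U)(U\ot a)=0$ because $q$ is perfect, and $a=0$ by Lemma~\ref{lemdetect}. If $Q\,(a\ot V\ot U)=0$, then likewise $(V\ot p)(a\ot V)=0$. Again $a=0$, this time by Lemma~\ref{lemdetect} for the category with the reversed monoidal product, which satisfies the same hypotheses. By Lemma~\ref{lempairing}~(i), $Q$ is perfect.

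Consequently, there is a morphism $b:I\to V\ot U$ with $Q\,(V\ot U\ot b)=q$. As $q$ is perfect, this says $(p\ot U)(U\ot b)=\id_U$. The other zigzag $z=(V\ot p)(b\ot V)$ satisfies
\[ p\,(U\ot z)=(p\ot p)(U\ot b\ot V)=p\ , \]
so $z=\id_V$. Thus $U$ is a dual of $V$, and the braiding provides the dual on the other side.
\end{proof}

\section{The refined classification of ansular functors}\label{secclass}

From now on, $\A$ is a ribbon Grothendieck-Verdier category in $\Rexf$. Such a category has moderate growth. Indeed, let $\ell$ denote the length, and let $N\ge1$ bound the length of a product of two simple objects. Right exactness gives $\ell(X\ot Y)\le N\ell(X)\ell(Y)$. Since $\dim\End(M)\le\ell(M)^2$, we get $\dim\End(Y^{\ot n})\le(N\ell(Y))^{2n}$, which is less than $n!$ for large $n$.

It remains to pass from condition (iii) of Theorem~\ref{thmrigid} to a single simple subobject of $K$.

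\begin{lemma}\label{lemsplit}
If the inclusion $j:S\to K$ of some simple subobject satisfies $j\ot j\ne0$, then $I$ has a simple direct summand.
\end{lemma}

\begin{proof}
We say that a subobject $i:J\to I$ \emph{annihilates} $M$ if $i\ot M=0$, or equivalently $M\ot i=0$. By naturality and right exactness, $J$ then annihilates all subobjects and quotients of $M$ and all products $W\ot M$.

Choose a perfect pairing $r:S\ot T\to K$. The object $T$ is simple, and $j=r\,(S\ot t)$ for a non-zero morphism $t:I\to T$, which is an epimorphism. Let $i:J\to I$ be its kernel. We have $(i\ot T)(J\ot t)=ti=0$, and $J\ot t$ is an epimorphism. Hence $J$ annihilates $T$. From $r\,(S\ot i\ot T)=0$ we see that $J$ also annihilates $S$. Therefore $S\ot t:S\to S\ot T$, being the cokernel of $S\ot i$, is an isomorphism.

The assumption $j\ot j\neq0$ gives $S\ot j\ne0$. Hence $S\ot T\ot j\ne0$, and so $T\ot j\neq0$. Choose a perfect pairing $r':W\ot(T\ot K)\to K$ and write $r'=g\ot K$ with $g:W\ot T\to I$. Then
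\[ j\,(g\ot S)=r'\,(W\ot T\ot j)\neq0\ . \]
As $J$ annihilates $S$, the morphism $g$ does not factor through $J$. Its image $i':J'\to I$ therefore satisfies $J+J'=I$.

The subobject $J$ annihilates $J'$ because $J'$ is a quotient of $W\ot T$. Conversely, $J'$ annihilates $J$, since $i\,(i'\ot J)=i'\,(J'\ot i)=0$. Hence both annihilate $J\cap J'$. But $(J\oplus J')\ot(J\cap J')\to J\cap J'$ is an epimorphism, so $J\cap J'=0$. We conclude that $I=J\oplus J'$ with $J'\cong T$.
\end{proof}

\begin{theorem}\label{thmdichotomy}
For an indecomposable $\Rexf$-valued ansular functor with category $\A$, the following are equivalent:
\begin{pnum}
\item $\A$ is not nil.
\item $I$ is simple and $K\ot K\ne0$.
\item $\A$ is a finite tensor category and $K$ is invertible.
\item $\A$ is reduced.
\end{pnum}
\end{theorem}

\begin{proof}
Assume (i). By Lemma~\ref{lemsplit}, the indecomposable object $I$ is simple. Then $K\cong DI$ is simple as well, and (i) says $K\ot K\neq0$.

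Assume (ii). Any non-zero morphism $f$ to the simple object $K$ is an epimorphism. So $f\ot f$ is an epimorphism onto $K\ot K\neq0$ and does not vanish. Theorem~\ref{thmrigid} and Proposition~\ref{propinvertible} give (iii).

Condition (iii) implies (iv) by Theorem~\ref{thmrigid}. Finally, (iv) implies (i) because $K\neq0$ has a simple subobject.
\end{proof}

In a rigid category, the functor $\Hom(-\ot X,K)$ is represented by $K\ot X^\vee$. The ribbon Grothendieck-Verdier categories in (iii) are therefore exactly the ribbon triples of the introduction. We regard these as a full sub-2-groupoid of all ribbon Grothendieck-Verdier categories.

\begin{theorem}[Refined classification of ansular functors]\label{thmmain}
The category of any $\Rexf$-valued ansular functor decomposes uniquely as
\[ \A=\A_1\oplus\dots\oplus\A_r\oplus\A_{\mathrm{nil}}\ ,\qquad r\ge0\ , \]
where $\A_1,\dots,\A_r$ are given by ribbon triples and $\A_{\mathrm{nil}}$ is nil. In particular, $\A$ is rigid if and only if it is reduced, and genus zero restriction is an equivalence from indecomposable ansular functors that are not nil to ribbon triples.
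\end{theorem}

\begin{proof}
Split $\A$ by the primitive idempotents of $\End(I)$. By Theorem~\ref{thmdichotomy}, each summand is either a ribbon triple or nil, and never both. Let $\A_{\mathrm{nil}}$ be the sum of the nil ones. In any decomposition as in the statement, the units of the $\A_i$ are simple and thus correspond to primitive idempotents. This gives uniqueness up to the order of the $\A_i$.

If $\A$ is reduced, then $\A_{\mathrm{nil}}=0$ and $\A$ is rigid. The converse is part of Theorem~\ref{thmrigid}. The last assertion follows from Theorems~\ref{thmmw} and~\ref{thmdichotomy}.
\end{proof}

\section{The extension to modular functors}\label{secmodular}

We use the notion of a modular functor from \cite{bw}, in which mapping class groups may be replaced by extensions. Factorization homology $\int_\Sigma\A$ is formed among finitely cocomplete linear categories. We need the following results.
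\begin{enumerate}[label=(M\arabic*)]
\item Let $\Sigma$ be a surface with $n$ boundary circles, and $H$ a handlebody whose boundary, with the $n$ marked disks removed, is identified with $\Sigma$. In \cite{bw}, a map $\Phi(H):\int_\Sigma\A\to\A^{\boxtimes n}$ of $\int_{\partial\Sigma\times[0,1]}\A$-modules is constructed. Its restriction along an embedding of finitely many disks into $\Sigma$ is the value of $\hA$ on $H$ with these disks marked in addition. An isotopy of embeddings acts through the diffeomorphism of $H$ obtained by isotopy extension.
\item One calls $\A$ \emph{connected} if, for each $\Sigma$, all the module maps $\Phi(H)$ are isomorphic. It suffices to check this for the torus with one boundary circle. The main theorem of \cite{bw} says that genus zero restriction is an equivalence from modular functors to connected ribbon Grothendieck-Verdier categories.
\item An object $X$ is \emph{transparent} if $c_{Y,X}c_{X,Y}=\id$ for all $Y$. A braiding on a finite tensor category is \emph{non-degenerate} if all transparent objects are direct sums of copies of $I$. In this case, the category is cofactorizable \cite{shimizu,bjss}. Cofactorizability implies connectedness \cite{bw}.
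\end{enumerate}

The next result does not assume rigidity.

\begin{proposition}\label{proptransparent}
Suppose that $\A$ has a simple unit and extends to a modular functor. If $X$ is transparent, then for all $Y\in\A$
\[ \dim\Hom(X\ot Y,I)=\dim\Hom(X,I)\cdot\dim\Hom(Y,I)\ . \]
\end{proposition}

\begin{proof}
Let $\Sigma=\mathbb{R}^2/\mathbb{Z}^2$ with coordinates $(s,t)$. Mark the disks of radius $1/10$ around $(0,0)$ and $(1/2,1/2)$, and label them by $X$ and $Y$. Choose a smooth function $\rho:\mathbb{R}/\mathbb{Z}\to[0,1]$ which is $1$ for $|t|\le1/8$ and $0$ for $1/4\le|t|\le1/2$. The isotopy
\[ \tau_u(s,t)=(s+u\rho(t),t)\ ,\qquad 0\le u\le1\ , \]
moves the first disk once around the torus and fixes the second. Put $\tau=\tau_1$. Let $H$ and $H'$ be the solid tori with boundary $\Sigma$ in which the circles $t=\mathrm{const}$ and $s=\mathrm{const}$, respectively, bound disks. We extend the isotopy to both. By (M1) and (M2), there is an isomorphism
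\begin{equation}\label{eqcompare}
\hA(H;X,Y)\cong\hA(H';X,Y)
\end{equation}
that is natural in the labels and intertwines the two actions of $\tau$.
\begin{pnum}
\item \emph{The action of $\tau$.} On $H$, we may extend $\tau_u$ by rotating the meridian disk at $t$ through the angle $2\pi u\rho(t)$. Then $\tau$ is supported in the ball $|t|\le1/4$, where it is a product of two opposite twists parallel to the end disks. If these disks are labeled by $M$ and $N$, then $\tau$ acts on $\varepsilon(X\ot M\ot N)$ by $\varepsilon(X\ot\theta_M\ot\theta_N^{-1})$ or by its inverse. By \eqref{eqribbon} and the transparency of $X$,
\[ \varepsilon(X\ot M\ot\theta_N)=\varepsilon(\theta_{X\ot M}\ot N)=\varepsilon(\theta_X\ot\theta_M\ot N)\ . \]
Thus $\tau$ acts by $\theta_X^{\pm1}$ on the label $X$, for all $M$ and $N$. By excision, the same holds on $\hA(H;X,Y)$. By \eqref{eqcompare}, it also holds on $V:=\hA(H';X,Y)$.

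\item \emph{Two quotients of $V$.} The right exact functors $Z\mapsto\Hom(Z,I\boxtimes K)^*$ and $Z\mapsto(\kappa\boxtimes\kappa)(K\boxtimes Z\boxtimes I)$ on $\A\boxtimes\A$ are isomorphic, since they agree naturally on objects $M\boxtimes N$ by Lemma~\ref{lempairing}~(iii). At $Z=\Delta$, the zigzag identity shows that their value is $\kappa(K,I)=\End(K)^*\ne0$. As $I\boxtimes K$ is simple, there is an epimorphism $q:\Delta\to I\boxtimes K$.

Let $d_\pm\subset H'$ be the meridian disks at $s=\pm1/4$, cooriented by increasing $s$. Cutting along $d_\pm$ and applying $q$ gives surjections
\[ \pi_\pm:V\cong\hA(H'_{d_\pm};X,Y,\Delta)\longrightarrow\hA(H'_{d_\pm};X,Y,I,K)\ . \]
The curve $\tau(\partial d_-)$ is the graph of $s=-1/4+\rho(t)$. Linear interpolation moves it to the graph of $s=1/4$ without meeting the marked disks: the value of $s$ stays in $[1/4,3/4]$ for $|t|\le1/10$, and in $[-1/4,1/4]$ for $|t-1/2|\le1/10$. Disks in a handlebody with isotopic boundaries are isotopic. Hence, after an isotopy, $\tau$ takes $d_-$ to $d_+$ and respects the coorientations. Naturality of excision gives $\tau(\ker\pi_-)=\ker\pi_+$.

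On the other hand, $\tau$ acts through an automorphism of $X$ by (i), and $\pi_-$ is natural in $X$. So $\tau$ preserves $\ker\pi_-$, and therefore
\begin{equation}\label{eqkernels}
\ker\pi_-=\ker\pi_+\ .
\end{equation}

\item \emph{The dimension count.} Cutting along both disks gives two balls. Hence $V\cong B(\Delta,\Delta)$, where $B$ is right exact in both of its arguments from $\A\boxtimes\A$ and
\[ B(M\boxtimes N,M'\boxtimes N')=\varepsilon(X\ot N\ot M')\ot_k\varepsilon(Y\ot N'\ot M)\ . \]
Under this isomorphism, $\pi_-=B(q,\Delta)$ and $\pi_+=B(\Delta,q)$. By right exactness,
\[ V/(\ker\pi_-+\ker\pi_+)\cong B(I\boxtimes K,I\boxtimes K)\cong\varepsilon(X\ot K)\ot_k\varepsilon(Y\ot K)\ . \]
Since $H'_{d_-}$ is a ball, $V/\ker\pi_-\cong\varepsilon(X\ot Y\ot K)$. The two quotients coincide by \eqref{eqkernels}. Finally, $\varepsilon(W\ot K)\cong\Hom(W,I)^*$ for every $W$ by Lemma~\ref{lempairing}~(iii).\qedhere
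\end{pnum}
\end{proof}

\begin{theorem}\label{thmmodular}
An indecomposable $\Rexf$-valued ansular functor that is not nil extends to a modular functor if and only if its braiding is non-degenerate.
\end{theorem}

\begin{proof}
By Theorem~\ref{thmdichotomy}, $\A$ is a finite tensor category. If its braiding is non-degenerate, it extends by (M3) and (M2).

Conversely, suppose that it extends, and let $X$ be transparent. Let $P$ be the direct sum of the projective covers of the simple objects, one for each isomorphism class. Then $\dim\Hom(P,M)=\ell(M)$ for all $M$. Proposition~\ref{proptransparent} for $Y=P$ gives
\[ \ell(X)=\ell(X^\vee)=\dim\Hom(P\ot X,I)=\dim\Hom(X,I)\ . \]
The canonical epimorphism $X\to\Hom(X,I)^*\ot_kI$ is therefore an isomorphism.
\end{proof}

A \emph{modular category} is a finite ribbon category with non-degenerate braiding.

\begin{corollary}\label{cormodular}
Genus zero restriction is a bijection from equivalence classes of $\Rexf$-valued modular functors with simple unit and non-zero value on the sphere to ribbon equivalence classes of not necessarily semisimple modular categories.
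\end{corollary}

\begin{proof}
The value on the sphere is $\Hom(I,K)^*$. For simple $I$, the object $K$ is simple, so this value is non-zero exactly if $K\cong I$. In that case $K\ot K\ne0$, and Theorem~\ref{thmdichotomy} shows that $\A$ is a ribbon triple with $K\cong I$, i.e.\ a finite ribbon category. Two such triples are equivalent exactly if the ribbon categories are. Now apply Theorem~\ref{thmmodular} and (M2).
\end{proof}

By the uniqueness of extensions \cite{bw}, all of these modular functors are those constructed by Lyubashenko \cite{lyu}.

\section{Applications}\label{secapp}

We first show that neither half of condition (ii) in Theorem~\ref{thmdichotomy} can be omitted.

\begin{example}
Let $R=k[x]/(x^2)$. The finite-dimensional $R$-modules with the product $\ot_R$ form an indecomposable ribbon Grothendieck-Verdier category with $K=I=R$, so $K\ot K\neq0$. It is a standard non-rigid r-category, see e.g.~\cite{ep}. The inclusion of the socle of $R$ has tensor square zero because $x^2=0$.
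\end{example}

\begin{proposition}\label{propplus}
For every ribbon Grothendieck-Verdier category $\A$ in $\Rexf$, there is a nil one $\A^+$ with simple unit from which $\A$ can be recovered.
\end{proposition}

\begin{proof}
As a linear category, put $\A^+=\vect\,e\oplus\A\oplus\vect\,\omega$ with two new simple objects $e$ and $\omega$. Let $\N=\A\oplus\vect\,\omega$, let $p:\N\to\A$ be the projection, and define a right exact functor $E:\A\to\N$ by $E(X)=X\oplus\varepsilon(X)\,\omega$. Then $pE=\id$. We set
\[ U\circledast V=E(pU\ot pV)\qquad\text{for }U,V\in\N\ . \]
Applying $E$ to the associator and the braiding of $\A$ gives an associator and a braiding for $\circledast$. Their pentagon and hexagons are the images under $E$ of those of $\A$. Extend $\theta$ by the identity on $\omega$. Since $\theta_K=\id$, we have $\varepsilon(\theta_X)=\id$, and hence $\theta_{E(X)}=E(\theta_X)$. This gives the balancing identity. Finally, adjoin $e$ as a strict unit with $\theta_e=\id$.

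Write objects of $\A^+$ as triples. The multiplicity space of $\omega$ in $(a,X,b)\circledast(a',X',b')$ is
\[ (a\ot_kb')\oplus\varepsilon(X\ot X')\oplus(b\ot_ka')\ . \]
Its dual is $\Hom\bigl((a,X,b),(b'^*,DX',a'^*)\bigr)$. So $\omega$ is a dualizing object whose duality sends $(a,X,b)$ to $(b^*,DX,a^*)$, and the ribbon condition is inherited from $\A$. The unit $e$ is simple and $\omega\circledast\omega=0$, so $\A^+$ is nil.

We recover $\A$ as the linear direct summand complementary to the unit and the dualizing object. Its product, braiding and balancing are obtained by projection, and its duality by restriction.
\end{proof}

For the zero category, this construction gives $\A=\vect\,e\oplus\vect\,\omega$ with $I=e$, $K=\omega$ and $\omega\ot\omega=0$.

\begin{proposition}\label{propnilmodular}
This category extends to a modular functor in the sense of \cite{bw}. In particular, there is a semisimple modular functor with simple unit whose category is not rigid.
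\end{proposition}

\begin{proof}
For a surface $\Sigma$, the category $\int_\Sigma\A$ is the colimit of the categories $\A^{\boxtimes m}$ over the embeddings of finitely many disks into $\Sigma$. This diagram is the direct sum of two subdiagrams. In the first, all labels are $e$; it is constant with value $\vect$. In the second, at least one label is $\omega$. The index category has the empty embedding as an initial object. Therefore $\int_\Sigma\A=\vect\oplus\N_\Sigma$, where $\N_\Sigma$ is generated under finite colimits by labelings containing $\omega$.

Let $\Sigma$ be the torus with one boundary circle and $H$ any handlebody filling it. We have $\Delta=(e\boxtimes\omega)\oplus(\omega\boxtimes e)$. By (M1) and excision, $\Phi(H)$ sends a labeling $X_1,\dots,X_m$ to $X_1\ot\dots\ot X_m\ot(\omega\oplus\omega)$. It thus vanishes on $\N_\Sigma$ and sends the generator of $\vect$ to $\omega\oplus\omega$. In particular, the functors $\Phi(H)$ are isomorphic for all $H$.

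The acting algebra is $\vect\oplus\N_{\mathbb{S}^1\times[0,1]}$. Its second summand maps $\int_\Sigma\A$ into $\N_\Sigma$ and acts by zero on $\omega\in\A$. For this summand, both sides of the module constraint of $\Phi(H)$ vanish. For the first summand, the constraint is fixed by unitality. Hence every natural isomorphism between the $\Phi(H)$ is one of module maps, and $\A$ is connected. Now (M2) applies.
\end{proof}

Finally, let $V$ be a $C_2$-cofinite vertex operator algebra. Let $\C_V$ be a finite category of $V$-modules, closed under subquotients, to which \cite[Theorem~2.12]{alsw} applies. It is a ribbon Grothendieck-Verdier category in $\Rexf$ whose unit is $V$ and whose dualizing object is the contragredient $V'$. Its ansular functor is the one of \cite[Corollary~6.8]{mw}.

\begin{corollary}
Suppose that $V$ is indecomposable as a module over itself. Then $\C_V$ is rigid if and only if $V$ is simple and the fusion product of $V'$ with itself is non-zero. In that case, $V'$ is invertible, and the ansular functor extends to a modular functor if and only if the braiding of $\C_V$ is non-degenerate.
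\end{corollary}

\begin{proof}
A rigid category is reduced, so the first assertion and the invertibility of $V'$ follow from Theorem~\ref{thmdichotomy}. The rest is Theorem~\ref{thmmodular}.
\end{proof}

For simple $V$ with $V'\cong V$, the non-vanishing is automatic and the rigidity is covered by \cite{mcrae}. For any other simple $V$, the corollary reduces rigidity to the existence of one non-zero intertwining operator of type $\binom{M}{V'\ V'}$ with $M\in\C_V$. We do not know whether such an operator always exists.

\end{document}
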